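\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\aff}[1]{\widehat{#1}}
\newcommand{\drep}{\underline{\mathrm{Rep}}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\begin{center}\bfseries Case $#1$\end{center}}
\DeclareMathOperator{\chr}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

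\begin{document}

\title[Kazhdan-Lusztig formula in Deligne's category]%
{Kazhdan-Lusztig character formula for affine Lie algebras in Deligne's categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the character of the irreducible module $L(X,k)$ over the affine Lie
algebra in $\drep(GL_t)$, $\drep(O_t)$, or $\drep(Sp_t)$ for every non-integer $t$,
every level $k$, and every simple object $X$. This solves
\cite[Problem 6.2]{Et} for $t\notin\Z$; Pakharev's formula covers transcendental $t$
and dominant weights. Away from the critical level the answer is given by stable
affine Kazhdan-Lusztig polynomials, and at the critical level by a product over hooks.
We deduce that the Weyl-Kac formula holds for all irrational $t$ and can fail for
rational $t$. The same proof gives the characters in the complex rank parabolic
category $\mathcal O$ for all parameters with non-integer block sizes.
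\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex number $t$ that is not an integer. Deligne's categories $\drep(GL_t)$,
$\drep(O_t)$, and $\drep(Sp_t)$ are then semisimple symmetric tensor categories. They
behave like the representations of a classical group whose defining representation
$V$ has dimension $t$. We refer to \cite[Sections 9, 10]{De} and \cite[Section 2]{Et}
for their construction.

Each of them contains an affine Lie algebra, introduced in \cite[Section 6]{Et}.
A simple object $X$ and a level $k$ give a parabolic Verma module $M(X,k)$ with
irreducible quotient $L(X,k)$, and \cite[Problem 6.2]{Et} asks for the character of
this quotient. Etingof treated the basic representation. Pakharev \cite{Pa} proved a
Weyl-Kac formula for transcendental $t$ and dominant highest weights, and
Motorin \cite{Mo} extended it to integrable modules over more general Kac-Moody
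algebras. At the critical level, Riesen \cite{Ri} constructed the Feigin-Frenkel center.
The closest result on non-dominant weights that we know of concerns $\lie{gl}_t$ and not its
affinization. Wan \cite{Wa} expressed the multiplicities in its parabolic category
$\mathcal O$ through stable Kazhdan-Lusztig polynomials, under an admissibility condition on the
parameters.

We find the character of $L(X,k)$ for all $t\notin\Z$, all $k$, and all $X$.
Interpolation from finite rank cannot do this alone, because the characters do jump at
special values of $t$ (Example \ref{ex:fail}). Our method is to cut $V$ into blocks of
non-integer dimension and to add one more block by means of a Wakimoto module. Adding a
block can only increase composition multiplicities. In Deligne's category, however, a
block can be cancelled by a block of the opposite dimension, so the relevant
multiplicities do not change at all. This lets us make the rank generic, while $t$
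survives as a parameter of the highest weight.

Section \ref{sec:prelim} fixes the setting and states the classical character formulas
that we use. In Sections \ref{sec:jantzen} and \ref{sec:linkage} we prove a sum formula
and a linkage principle. Sections \ref{sec:split} and \ref{sec:insert} study the two
operations on blocks, and Section \ref{sec:stable} combines them into the main
result, Theorem \ref{thm:main}. The critical level needs a different argument, given in
Section \ref{sec:critical}. For $GL$ the outcome is the following, where $q$ records the
degree.

\begin{theorem}\label{thm:intro}
Let $t\in\C\setminus\Z$, $k\in\C$, and $\kappa=k+t$. For a bipartition $\lambda=[\mu,\nu]$
and a large integer $N$, define a weight $\lambda^{[N]}$ of the ordinary affine Lie algebra
$\aff{\lie{sl}}_{2N}$ by
\[
\lambda^{[N]}+\aff\rho=\sum_{p=1}^N\Bigl(\mu_p+\frac{t+1}2-p\Bigr)\eps_p
-\sum_{p=1}^N\Bigl(\nu_p+\frac{t+1}2-p\Bigr)\eps_{2N+1-p}+\kappa\Lambda_0 .
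\]
\begin{enumerate}
\item If $\kappa\ne0$, then
\[
\chr L(X_\lambda,k)=\sum_{\sigma,\ j\ge0}A_{\lambda,\sigma,j}\,q^j\chr M(X_\sigma,k),
\]
where $\sigma$ runs over bipartitions and, for all sufficiently large $N$, the integer
$A_{\lambda,\sigma,j}$ is the coefficient of the Verma module with highest weight
$\sigma^{[N]}-j\delta$ in the character of the irreducible $\aff{\lie{sl}}_{2N}$-module with
highest weight $\lambda^{[N]}$. It is the signed sum of values of Kazhdan-Lusztig polynomials
given in Theorem \ref{thm:KT}.
\item If $\kappa=0$, then
\[
\chr L(X_\lambda,k)=\chr M(X_\lambda,k)\prod_{j\ge2}(1-q^j)^{j-1}
\prod_{\square\in\mu}(1-q^{h(\square)})\prod_{\square\in\nu}(1-q^{h(\square)}),
\]
where $h(\square)$ is the hook length.
\end{enumerate}
\end{theorem}

We do not give an explicit bound for $N$, and we do not consider integer $t$.

In Section \ref{sec:weylkac} we extend Pakharev's formula to all irrational $t$ and
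decide when the vacuum module is irreducible in the case $GL$.
Theorem \ref{thm:main} is proved for any number of blocks. In Section \ref{sec:finite} we take its
degree zero part, which gives a multiplicity formula like Wan's without the admissibility
condition.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. This covers any field of characteristic $0$, since all multiplicities
below are ranks of matrices over the field generated by the parameters.

\subsection{Partitions and contents}

The box in row $p$ and column $p'$ of a partition has content $p'-p$. A bipartition is a
pair of partitions, and its boxes are the boxes of both.

Let $\Z[\C]$ be the group ring of $\C$, with basis $v^s$, $s\in\C$. It is a domain. We
write $f\ge0$ if all coefficients of $f$ are nonnegative. Define additive maps
$f\mapsto\bar f$ and $\partial\colon\Z[\C]\to\C$ by $\overline{v^s}=v^{-s}$ and
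$\partial v^s=s$. For a partition $\lambda$, put
$C_\lambda=\sum_{\square\in\lambda}v^{\mathrm{content}(\square)}$. This element determines $\lambda$. The
\emph{string} of length $r$ with center $s$ is $S=\sum_{i=1}^r v^{s+i-(r+1)/2}$, so that
$\partial S=rs$.

\subsection{Deligne's category}\label{sec:deligne}

Let $G$ be $GL$ or $O$. The case $Sp$ is reduced to the case $O$ in
Section \ref{sec:affine}. Morphisms between tensor words in $V$ and $V^*$ in $\drep(G_t)$
are linear combinations of oriented, respectively unoriented, Brauer diagrams, and a
closed loop has the value $t$. For $t\notin\Z$ the simple objects $X_\lambda$ are labelled by
bipartitions, respectively partitions.

Let $T$ be an indeterminate. By \cite[Propositions 9.8, 10.6]{De}, tensors of bounded rank
form a split semisimple category over $\C[T]$ once finitely many elements $T-i$, $i\in\Z$,
are inverted. At a large integer value of $T$, this category is equivalent to the corresponding
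category of representations of the classical group. We use the word \emph{stability} for the following
two consequences.
\begin{itemize}
\item The multiplicities in tensor products, Schur functors and restrictions do not depend
on the non-integer dimensions involved, and equal the classical ones in large rank.
\item An identity between combinations of diagrams, with coefficients polynomial in the dimensions,
holds if it holds for the classical groups of large rank.
\end{itemize}
For orthogonal groups we specialize only to large even dimensions. There the relevant
$X_\lambda$ remain irreducible and distinct on $SO$.

\subsection{Block data}

\begin{definition}
A \emph{block datum} is a sequence $\bb=((a_1,b_1),\dots,(a_\ell,b_\ell))$ of pairs of complex
numbers with $a_i-b_i\notin\Z$. The pairs are the \emph{blocks}, and $a_i$, $b_i$ are their upper and lower
\emph{ends}. In the case $O$ we also require that $\ell$ is odd and that
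$(a_{i^*},b_{i^*})=(-b_i,-a_i)$, where $i^*=\ell+1-i$.
\end{definition}

A block datum defines a semisimple tensor category $\mathcal C$, an object
$V=V_1\oplus\dots\oplus V_\ell$, and a Lie algebra $\lie g$ with an invariant form.

\case{GL}

All blocks are called \emph{linear}. The category $\mathcal C$ is the product of the categories
$\drep(GL_{a_i-b_i})$, with generators $V_i$. We put $\lie g=V\otimes V^*$ and $(x,y)=\tr_V(xy)$.

\case{O}

Let $o=(\ell+1)/2$ be the index of the \emph{middle} block. The blocks with $i<o$ are
called \emph{linear}. The category $\mathcal C$ is the product of the $\drep(GL_{a_i-b_i})$, $i<o$, and
$\drep(O_{2a_o+1})$, with generators $V_1,\dots,V_o$. We put $V_{i^*}=V_i^*$,
$\lie g=\Lambda^2V$, and $(x,y)=\frac12\tr_V(xy)$. Every operation on a linear block is understood to be
mirrored on the block $i^*$.

\medskip

In both cases $\lie g=\lie n^-\oplus\lie l\oplus\lie n^+$, where $\lie l$ preserves each $V_i$ and
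$\lie n^+$ maps $V_i$ to the earlier blocks. The algebra $\lie l$ acts naturally on every object of
$\mathcal C$. For an $\lie l$-stable $\lie a\subset\lie g$, put $\rho_{\lie a}=\frac12\tr_{\lie a}\ad$. Define a
character of $\lie l$ by
\[
\chi=\sum_{i\ \text{linear}}\frac{a_i+b_i}2\tr_{V_i}-\rho_{\lie n^+}.
\]

A \emph{weight} is a pair $\xi=(E,j)$ of a simple object $E\in\mathcal C$ and a degree $j\in\Z$.
The object $E$ is given by a bipartition $[\mu^i,\nu^i]$ for each linear block and, in the case $O$, a
partition $\lambda$ for the middle block. In the case $O$ we set $\mu^o=\nu^o=\lambda$ and
$[\mu^{i^*},\nu^{i^*}]=[\nu^i,\mu^i]$. We say that $\mu^i$ sits at the end $a_i$ and $\nu^i$ at the end $b_i$,
and put
\[
f_i(\xi)=v^{a_i}C_{\mu^i}-v^{b_i}\overline{C_{\nu^i}} .
\]
The two summands do not cancel, because $a_i-b_i\notin\Z$. So the $f_i(\xi)$ determine $E$.

The same definitions make sense when the $V_i$ are vector spaces of large dimension. Then the
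highest weight of $E\otimes\chi$, shifted by $\rho$, has the coordinates
\begin{equation}\label{eq:coord}
\begin{aligned}
&(a_i+\mu^i_1-\tfrac12,\ a_i+\mu^i_2-\tfrac32,\ \dots,\ b_i-\nu^i_2+\tfrac32,\ b_i-\nu^i_1+\tfrac12)
&&\text{in a linear block},\\
&(a_o+\lambda_1-\tfrac12,\ a_o+\lambda_2-\tfrac32,\ \dots,\ 1,\ 0)&&\text{in the middle block}.
\end{aligned}
\end{equation}

\subsection{The affine Lie algebra and its category $\mathcal O$}\label{sec:affine}

Fix a \emph{shifted level} $\kappa\in\C$. Let $\aff{\lie g}$ be the central extension of
$\lie g[z^{\pm1}]$ defined by the form
\[
B_\kappa=\kappa\,(\cdot,\cdot)-\tfrac12\mathrm{Kil}_{\lie g},
\]
where $\mathrm{Kil}_{\lie g}(x,y)=\tr_{\lie g}(\ad x\ad y)$. The central element always acts by $1$. Put
$\lie u^\pm=\lie n^\pm\oplus z^{\pm1}\lie g[z^{\pm1}]$, the second summand consisting of the positive,
respectively negative, powers of $z$. We give $\lie gz^{-m}$ the degree $m$.

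Choose integers $h_1>\dots>h_\ell$, with $h_{i^*}=-h_i$ in the case $O$, and an integer $H>h_1-h_\ell$.
The \emph{height}
\[
\hgt(E,j)=Hj-\sum_{i\ \text{linear}}h_i(|\mu^i|-|\nu^i|)
\]
is additive in tensor products and positive on $\lie u^-$.

\begin{definition}
The category $\mathcal O$ consists of the graded $\aff{\lie g}$-modules in the ind-completion of $\mathcal C$ on
which $\lie l$ acts by the natural action plus $\chi$, and whose part of height at most $h$ has finite
length in $\mathcal C$ for every $h$.
\end{definition}

The character of $M\in\mathcal O$ is $\chr M=\sum_\eta[M:\eta]\,[\eta]$, where $[M:\eta]$ is the
multiplicity in the underlying graded object and $[(E,j)]=q^j[E]$. A weight $\xi$ defines an induced module
$\Delta(\xi)\cong U(\lie u^-)\otimes\xi$ and a coinduced module $\nabla(\xi)\cong U(\lie u^+)^*\otimes\xi$,
where the dual is graded. The image of the canonical \emph{Shapovalov map} $\Delta(\xi)\to\nabla(\xi)$ is
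the irreducible quotient $L(\xi)$. As usual, induction on the height shows that every character
is a unique, possibly infinite, combination of the $\chr L(\eta)$ with nonnegative coefficients. Define mutually inverse
unitriangular matrices $D$ and $A$ by
\[
\chr\Delta(\xi)=\sum_\eta D(\xi,\eta)\chr L(\eta),\qquad
\chr L(\xi)=\sum_\eta A(\xi,\eta)\chr\Delta(\eta).
\]
With the notation $\Lambda_{-1}(Y)=\sum_p(-1)^p[\Lambda^pY]$, we have
\begin{equation}\label{eq:euler}
\sum_\eta A(\xi,\eta)[\eta]=\chr L(\xi)\cdot\Lambda_{-1}(\lie u^-).
\end{equation}

The Casimir operator is the zero mode of the Sugawara field built from $(\cdot,\cdot)$, minus
$2\kappa$ times the degree. It commutes with $\aff{\lie g}$. By \eqref{eq:coord} and stability, it acts on
$\Delta(\xi)$, $\xi=(E,j)$, by the scalar
\begin{equation}\label{eq:casimir}
\Omega(\xi)=\mathrm{const}+\epsilon\sum_{i=1}^\ell\partial f_i(\xi)-2\kappa j,
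\end{equation}
where $\epsilon=2$ in the case $GL$, $\epsilon=1$ in the case $O$, and the constant is independent of $\xi$.
Hence $D(\xi,\eta)$ and $A(\xi,\eta)$ vanish unless $\Omega(\xi)=\Omega(\eta)$.

The modules $M(X,k)$ and $L(X,k)$ come from data with one block, for which $\chi=0$.

\case{GL}

Take $\bb=((t/2,-t/2))$ and $\kappa=k+t$. Then $\aff{\lie g}$ is the sum of $\aff{\lie{sl}}_t$ at level $k$ and a
Heisenberg algebra at level $\kappa t$. So $\Delta(X,0)$ is $M(X,k)$ tensored with a Fock space of character
$\prod_j(1-q^j)^{-1}$. If $\kappa\ne0$, the irreducible quotient is $L(X,k)$ tensored with the same Fock space, and
$A$ also expresses the $\chr L(X,k)$ through the $\chr M(X',k)$. If $\kappa=0$, the irreducible quotient is
$L(X,k)$ itself.

\case{O}

Take $\bb=((\frac{t-1}2,-\frac{t-1}2))$ and $\kappa=k+t-2$. Then $\Delta(X,0)=M(X,k)$.

\case{Sp}

The category $\drep(Sp_t)$ is $\drep(O_{-t})$ with the symmetry twisted by a sign on odd tensors
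\cite[Section 9.5]{De}. The twist transposes partitions and changes the sign of $\tr_V$. It does not affect
$\aff{\lie g}$-modules, since $\lie g$ is even. The normalized form on $\lie{sp}_t$ is $\tr_V(xy)$. Therefore
$L(X_\lambda,k)$ for $Sp_t$ is $L(X_{\lambda^t},-2k)$ for $O_{-t}$, and likewise for $M$.

\medskip

The next lemma is the only form of interpolation of irreducible modules that we need; compare \cite[Section 3.1]{Pa}.

\begin{lemma}\label{lem:special}
Let the ends of $\bb$ be affine functions of a parameter $u$, such that every $\dim V_i$ is $u$ or $2u$.
Fix $\kappa$, $\xi$, and $\eta$. There is an integer $d$ such that $[L(\xi):\eta]\le d$ whenever $\bb$ is a block
datum, with equality for all but finitely many such $u$. For all large integers $u$, the corresponding
multiplicity for the ordinary affine Lie algebra equals $d$.
\end{lemma}

\begin{proof}
The multiplicity is the rank of the Shapovalov map on $\Hom(\eta,-)$. By Section \ref{sec:deligne}, this map is a
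matrix of rational functions of $u$ with no poles at the values in question. Let $d$ be its generic rank.
\end{proof}

\subsection{Character formulas in the finite case}

Let $\lie g$ be $\lie{gl}_n$ or $\lie{so}_{2n}$. For highest weights $\phi,\phi'$ of $\aff{\lie g}$, let
$A^{\mathrm{cl}}(\phi,\phi')$ be the coefficient of the ordinary Verma module with highest weight $\phi'$ in
$\chr L(\phi)$. Call a real root $\alpha$ integral if $\langle\phi+\aff\rho,\alpha^\vee\rangle\in\Z$. The reflections in the integral
roots generate a Coxeter group $W(\phi)$. Denote its length function by $l$, and its Kazhdan-Lusztig and inverse Kazhdan-Lusztig
polynomials by $P_{y,w}$ and $Q_{w,y}$.

\begin{theorem}[Kashiwara, Tanisaki]\label{thm:KT}
Let $\kappa\ne0$. The dot orbit $W(\phi)\cdot\phi$ contains a weight $\phi_0$ such that the numbers
$\langle\phi_0+\aff\rho,\alpha^\vee\rangle$, for positive integral $\alpha$, are all nonnegative or all nonpositive.
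In the first case let $w$ be the longest element with $w\cdot\phi_0=\phi$, and in the second case the shortest. Then
$A^{\mathrm{cl}}(\phi,\phi')$ equals, respectively,
\[
\sum_{\substack{y\ge w\\ y\cdot\phi_0=\phi'}}(-1)^{l(y)-l(w)}Q_{w,y}(1)
\qquad\text{or}\qquad
\sum_{\substack{y\le w\\ y\cdot\phi_0=\phi'}}(-1)^{l(w)-l(y)}P_{y,w}(1).
\]
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{KT}. Passing from $\lie{sl}_n$ to $\lie{gl}_n$ tensors Verma modules and irreducible modules with the
same Fock space.
\end{proof}

For a dominant integral weight $\lambda$ of $\lie g$, put
\[
Z^{(n)}_\lambda=\prod_{\alpha>0}\bigl(1-q^{(\lambda+\rho,\alpha)}\bigr)\prod_{j\ge1}(1-q^j)^{-n},
\]
where $\alpha$ runs over the positive roots of $\lie g$.

\begin{theorem}[Arakawa; Frenkel, Gaitsgory]\label{thm:AFG}
Let $\kappa=0$. The module induced from the irreducible $\lie g$-module with highest weight $\lambda$ has the
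character $Z^{(n)}_\lambda\chr L$, where $L$ is its irreducible quotient.
\end{theorem}

\begin{proof}
See \cite[Theorem 1]{Ar} and \cite{FG}. The center of $\lie{gl}_n$ contributes one of the factors $\prod_j(1-q^j)^{-1}$.
\end{proof}

\section{Stable Kazhdan-Lusztig formula}

\subsection{The sum formula}\label{sec:jantzen}

We use the argument of Jantzen \cite{Ja} and Kac and Kazhdan \cite{KK}. For $\lie{gl}_t$ itself a sum formula is proved in
\cite{Wa}, and the leading term of the Shapovalov map in a tensor category is computed in \cite{ACE}.
Let $\Psi^r$ be the Adams operations, with $\Psi^rq=q^r$. Define integers $n(\xi,\eta)$ by
\[
[\xi]\sum_{r\ge1}\Psi^r[\lie u^-]=\sum_\eta n(\xi,\eta)[\eta].
\]

\begin{proposition}\label{prop:sum}
There are submodules $\Delta(\xi)\supset\Delta^1\supset\Delta^2\supset\cdots$ such that $\Delta(\xi)/\Delta^1=L(\xi)$ and
\[
\sum_{i\ge1}\chr\Delta^i=\sum_{\eta:\ \Omega(\eta)=\Omega(\xi)}n(\xi,\eta)\chr\Delta(\eta).
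\]
\end{proposition}

\begin{proof}
Add $\tau h_i$ to both ends of the $i$-th block, and add $\tau H$ to $\kappa$. This changes neither $\mathcal C$ nor
the characters $\chr\Delta(\eta)$. By the PBW theorem, the Shapovalov map becomes a morphism
\[
\bigoplus_pS^p(\lie u^-)\otimes\xi\longrightarrow\bigoplus_{p'}S^{p'}(\lie u^+)^*\otimes\xi
\]
that is polynomial in $\tau$. Its $(p,p')$ component has degree at most $\min(p,p')$ in $\tau$. For $p=p'$, the coefficient of
$\tau^p$ is induced by the pairing between $\lie u^+$ and $\lie u^-$ given by the invariant form times the height. This pairing is
nondegenerate. Divide the $p$-th summand of the source by $\tau^p$ and let $\tau\to\infty$. The limit is block triangular and
invertible. Hence the determinant $\det_\zeta(\tau)$ of the map on $\Hom(\zeta,-)$ is nonzero for each weight $\zeta$, and
Newton's identity gives
\begin{equation}\label{eq:degree}
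\sum_\zeta(\deg\det\nolimits_\zeta)[\zeta]=[\xi]\sum_pp\,[S^p\lie u^-]=\sum_\eta n(\xi,\eta)\chr\Delta(\eta).
\end{equation}

For $\tau_0\in\C$, let $\Delta^i_{\tau_0}$ be the specialization at $\tau_0$ of the submodule on which the Shapovalov map
is divisible by $(\tau-\tau_0)^i$. By the Smith normal form, $\det_\zeta$ vanishes at $\tau_0$ to the order
$\sum_{i\ge1}[\Delta^i_{\tau_0}:\zeta]$. Expand
\[
\sum_{i\ge1}\chr\Delta^i_{\tau_0}=\sum_\eta n_{\tau_0}(\eta)\chr\Delta(\eta).
\]
If $n_{\tau_0}(\eta)\ne0$, then $\hgt\eta>\hgt\xi$ and the deformed Casimir eigenvalues of $\xi$ and $\eta$ agree.
By \eqref{eq:casimir}, the latter means
\[
\Omega(\eta)-\Omega(\xi)=2\tau_0(\hgt\eta-\hgt\xi).
\]
So each $\eta$ contributes at no more than one point $\tau_0$. Summing over $\tau_0$ and comparing with \eqref{eq:degree}, we see
that its contribution at that point is $n(\xi,\eta)$. Take $\Delta^i=\Delta^i_0$.
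\end{proof}

\subsection{Linkage}\label{sec:linkage}

\begin{lemma}\label{lem:strings}
Let $\eta$ occur in $\Psi^r[V_i]\cdot[\xi]$. In the case $GL$, the sequence $(f_p(\eta))_p$ is obtained from $(f_p(\xi))_p$ by adding a
string of length $r$ to $f_i$; for $\Psi^r[V_i^*]$ the string is subtracted. In the case $O$, either a string $S$ of length $r$ is
added to $f_i$ and $\bar S$ is subtracted from $f_{i^*}$, or $i=o$ and nothing changes.
\end{lemma}

\begin{proof}
This is the Murnaghan-Nakayama rule. By stability we may work in large rank. By the Weyl character formula, each term of the
product is obtained by changing one coordinate in \eqref{eq:coord} by $\pm r$ and returning to the dominant chamber.
The term vanishes if the new weight is singular. Otherwise a rim hook of size $r$ is added to or removed from one of the partitions, or,
in the middle block, a coordinate $r/2$ becomes $-r/2$ and the weight is unchanged. The contents of a rim hook are $r$
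consecutive integers, so they form a string.
\end{proof}

The following relation resembles the order on monomials in $q$-characters \cite{FR}.

\begin{definition}
Write $\eta\preceq\xi$ if there are $g_0,\dots,g_\ell\ge0$ in $\Z[\C]$ such that
\begin{equation}\label{eq:flow}
g_0=v^\kappa g_\ell,\qquad f_i(\eta)-f_i(\xi)=g_{i-1}-g_i\quad(1\le i\le\ell).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:link}
If $D(\xi,\eta)\ne0$ or $A(\xi,\eta)\ne0$, then $\eta\preceq\xi$.
\end{proposition}

\begin{proof}
The relation is transitive, so it suffices to treat $D$. By Proposition \ref{prop:sum} and induction on $\hgt\eta-\hgt\xi$, we
may assume instead that $n(\xi,\eta)\ne0$ and $\Omega(\eta)=\Omega(\xi)$.

By a \emph{transfer} we mean subtracting some $S\ge0$ from $f_i$ and adding $v^{m\kappa}S$ to $f_{i'}$, where
either $m>0$, or $m=0$ and $i<i'$. A transfer has the form \eqref{eq:flow}. Indeed, move $S$ cyclically from each block to the next,
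starting at $i$, multiplying by $v^\kappa$ at each passage from $\ell$ to $1$, and stopping at $i'$ after $m$ such passages. Then $g_p$
is the total that leaves the block $p$. It remains to obtain $\eta$ from $\xi$ by transfers.

\case{GL}

The object $\lie u^-$ is the sum of the $V_{i'}\otimes V_i^*z^{-m}$ with $m>0$, or $m=0$ and $i<i'$. So $\eta$ occurs in some
$q^{mr}\Psi^r[V_{i'}]\Psi^r[V_i^*][\xi]$. By Lemma \ref{lem:strings}, a string $S$ is subtracted from $f_i$ and a string $S'$ is added to
$f_{i'}$, both of length $r$. Let $s,s'$ be their centers. By \eqref{eq:casimir} we have $2r(s'-s)=2\kappa mr$. Hence
$S'=v^{m\kappa}S$, which is a transfer.

\case{O}

The object $\lie u^-$ is the sum of the $V_i\otimes V_{i'}z^{-m}$, $i<i'$, and the $\Lambda^2V_iz^{-m}$, for which we put $i'=i$.
Here $m>0$, or $m=0$ and $i+i'>\ell+1$. Note that $2\Psi^r[\Lambda^2V_i]=\Psi^r[V_i]^2-\Psi^{2r}[V_i]$. The degree grows by $mr$.
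If no $f_p$ changes, there is nothing to prove. Otherwise Lemma \ref{lem:strings} and \eqref{eq:casimir} leave three
possibilities, up to exchanging $i$ and $i'$.

$\bullet$ Strings $S,S'$ of length $r$ with centers $s,s'$ are added to $f_i,f_{i'}$, and $\bar S,\bar S'$ are subtracted from
$f_{i^*},f_{i'^*}$. Then $s+s'=m\kappa$, so $S=v^{m\kappa}\bar S'$ and $S'=v^{m\kappa}\bar S$. These are two transfers,
from $i'^*$ to $i$ and from $i^*$ to $i'$.

$\bullet$ We have $i'=o$, a string $S$ of length $r$ with center $s$ is added to $f_i$, and $\bar S$ is subtracted from $f_{i^*}$.
Then $s=m\kappa$, so $S=v^{2m\kappa}\bar S$. This is a transfer from $i^*$ to $i$.

$\bullet$ We have $i'=i$, and the same happens with a string of length $2r$. Then $2s=m\kappa$, so $S=v^{m\kappa}\bar S$.
This is again a transfer from $i^*$ to $i$.

When $m=0$, the inequality $i+i'>\ell+1$ ensures that each of these transfers goes to a later block.
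\end{proof}

\begin{definition}
Let $\Gamma\subset\C$ be a $\Q$-subspace containing $1$ and $\kappa$. A weight is a \emph{$\Gamma$-weight} if the partitions
at all ends outside $\Gamma$ are empty. Let $D^\Gamma$ and $A^\Gamma$ be the restrictions of $D$ and $A$ to $\Gamma$-weights.
\end{definition}

\begin{lemma}\label{lem:decouple}
If $\kappa\ne0$, then $D^\Gamma$ and $A^\Gamma$ are mutually inverse. In particular, each determines the other.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:link}, it suffices to show that if $\zeta\preceq\eta\preceq\xi$ and $\xi,\zeta$ are $\Gamma$-weights, then
so is $\eta$. Let $\pi$ be the projection of $\Z[\C]$ onto the span of the $v^s$ with $s\notin\Gamma$. It commutes with
multiplication by $v^\kappa$. A weight is a $\Gamma$-weight exactly when $\pi$ kills all its $f_i$.

Take $g_i$ for $\eta\preceq\xi$ and $g'_i$ for $\zeta\preceq\eta$. By \eqref{eq:flow}, the element $g=\pi(g_i+g_i')$ is independent of $i$ and
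satisfies $g=v^\kappa g$. Since $\kappa\ne0$, we get $g=0$. Since $g_i,g_i'\ge0$, it follows that $\pi g_i=0$. Therefore
$\pi f_i(\eta)=0$ for all $i$.

Finally, the inverse of either matrix is given by the geometric series, in which each entry is a finite sum.
\end{proof}

\subsection{Splitting a block}\label{sec:split}

To \emph{split} a block at $c$ means to replace a linear block $(a,b)$ by $(a,c),(c,b)$, or the middle block $(a,-a)$ by
$(a,c),(c,-c),(-c,-a)$. Suppose that the result $\bb'$ is a block datum, and mark its objects by primes. There is a restriction functor
$\Res\colon\mathcal C\to\mathcal C'$, sending the generator of the block to $U\oplus U'$, respectively $U\oplus U'\oplus U^*$. It
identifies the two affine Lie algebras, and $\Res\lie l=\lie s^-\oplus\lie l'\oplus\lie s^+$ with
$\lie u'^\pm=\Res\lie u^\pm\oplus\lie s^\pm$. We have
\[
\rho_{\lie s^+}=\tfrac{c-b}2\tr_U-\tfrac{a-c}2\tr_{U'},\qquad\text{respectively}\qquad\rho_{\lie s^+}=\tfrac{a+c}2\tr_U,
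\]
which shows that $\chi'$ is the restriction of $\chi$.

For a weight $\xi$ of $\bb$, let $\xi'$ have the same degree, the same partitions at the old ends, and empty partitions at the new
ends. In large rank, $\xi$ and $\xi'$ have the same highest weight. Call the number of factors $U$ minus the number of factors
$U^*$ the \emph{$U$-charge} of a tensor. By stability, $\xi'$ is the component of $\Res\xi$ of maximal $U$-charge.

\begin{lemma}\label{lem:top}
The $\lie s^+$-invariants of $\Res\xi$ are equal to $\xi'$, and $\xi'$ generates $\Res\xi$ under $\lie s^-$.
\end{lemma}

\begin{proof}
The invariants contain $\xi'$, because its $U$-charge is maximal. Let $T$ be a tensor word in the generator of the block and its
dual, and let $Y$ be a tensor word in $U$, $U'$ and their duals. The space $\Hom(Y,(\Res T)^{\lie s^+})$ is the kernel of the action map
\[
\Hom(Y,\Res T)\longrightarrow\Hom(\lie s^+\otimes Y,\Res T).
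\]
On diagrams, this map joins a strand coming from the new input $\lie s^+$ to one of the outputs. No closed loop can arise in this way.
Thus the dimension of the kernel does not depend on $\dim U$ and $\dim U'$, and may be computed in large rank. There the
invariants are the sum of the objects $E'$ over the simple summands $E$ of $T$. By stability, these objects account for the whole
kernel in $\mathcal C'$ as well. This proves the first claim.

The same argument, applied to $\lie s^-$ and the dual object, shows that the $\lie s^-$-coinvariants of $\Res\xi$ are equal to $\xi'$.
The second claim follows by descending induction on the $U$-charge.
\end{proof}

\begin{proposition}\label{prop:split}
For all weights $\xi,\eta$ of $\bb$ we have $A'(\xi',\eta')=A(\xi,\eta)$.
\end{proposition}

\begin{proof}
The functor $\Res$ is exact. By Lemma \ref{lem:top}, the module $\Res L(\xi)$ is generated by $\xi'$, and its $\lie u'^+$-invariants
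are $\xi'$. So it is $L(\xi')$. By \eqref{eq:euler}, the number $A'(\xi',\eta')$ is the coefficient of $[\eta']$ in
\[
\sum_\zeta A(\xi,\zeta)\,[\Res\zeta]\,\Lambda_{-1}(\lie s^-).
\]
In large rank, $[\Res\zeta]\Lambda_{-1}(\lie s^-)$ is an alternating sum of irreducible $\lie l'$-characters with highest weights in the
dot orbit of $\zeta$ under the Weyl group of $\lie l$. The only $\lie l$-dominant weight in this orbit is $\zeta$, and it has coefficient $1$.
By stability, the coefficient of $[\eta']$ in this product is $\delta_{\zeta,\eta}$.
\end{proof}

\subsection{Inserting a block}\label{sec:insert}

Let $\tilde\bb$ be obtained from $\bb$ by inserting a linear block $(c',c)$, with $c'-c\notin\Z$, at any position. Mark its objects by
tildes, and let $U$ be the new generator. The $U$-charge splits $\tilde{\lie g}$ into its negative, zero, and positive parts:
\[
\tilde{\lie g}=\lie r^-\oplus\lie m\oplus\lie r,\qquad\lie m=\lie g\oplus\lie{gl}(U).
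\]
Let $\aff{\lie m}$ be the affinization of $\lie m$ given by the forms $B_\kappa$ of its two summands.

We recall the parabolic Wakimoto construction, assuming for the moment that $U$ and $V$ are vector spaces. Identify the big cell of the
partial flag variety with $\lie r$ by the exponential map, and let $\gamma^a$ be linear coordinates on it. Let $x_b$ be a basis of $\lie m$. The action
on the big cell gives a Lie algebra homomorphism
\[
\tilde{\lie g}\to\mathrm{Vect}(\lie r)\ltimes(\C[\lie r]\otimes\lie m),\qquad
x\mapsto\sum_a\mathsf P^a_x(\gamma)\partial_a+\sum_b\mathsf Q^b_x(\gamma)x_b .
\]
The polynomials $\mathsf P_x,\mathsf Q_x$ are built from $x$, $\ad\gamma$, and the projections to the three summands, with constant
coefficients. For $x\in\lie m$, we have $\mathsf Q_x=x$, and $\mathsf P_x$ is the linear vector field of the natural action. For $x\in\lie r$,
we have $\mathsf Q_x=0$ and $\mathsf P_x=\pm\theta(\ad\gamma)x$, where $\theta$ is a fixed power series with constant term $1$.

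Let $\beta_a(z)=\sum\beta_{a,n}z^{-n-1}$ and $\gamma^a(z)=\sum\gamma^a_nz^{-n}$ satisfy
$[\beta_{a,n},\gamma^b_m]=\delta_a^b\delta_{n+m,0}$. Normal ordering moves the $\beta_n$ with $n\ge0$ and the $\gamma_n$ with $n>0$ to the right.

\begin{theorem}[Feigin, Frenkel]\label{thm:FF}
There are polynomial $1$-forms $\omega_x=\sum_a\omega_{x,a}d\gamma^a$, with $x\mapsto\omega_x$ linear and preserving the $U$-charge,
such that the fields
\begin{equation}\label{eq:wak}
J_x(z)=\sum_a{:}\mathsf P^a_x(\gamma(z))\beta_a(z){:}+\sum_b\mathsf Q_x^b(\gamma(z))\,x_b(z)
+\sum_a\omega_{x,a}(\gamma(z))\,\partial_z\gamma^a(z)
\end{equation}
satisfy the relations of the affinization of $\tilde{\lie g}$ with the form $B_\kappa$, whenever the currents $x_b(z)$ satisfy the relations of $\aff{\lie m}$.
\end{theorem}

\begin{proof}
See \cite{FF} and \cite[Theorem 6.3.1]{Fr}. Explicit versions are given in \cite{BF} and \cite[Section 3.5]{AFK}.
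For the general linear algebra, the center splits off as a common orthogonal summand of $\tilde{\lie g}$ and $\lie m$.
\end{proof}

\begin{lemma}\label{lem:wak}
Theorem \ref{thm:FF} holds in $\tilde{\mathcal C}$ for all values of the parameters, and $\omega_x=0$ for $x\in\lie m\oplus\lie r$.
\end{lemma}

\begin{proof}
We have to rule out poles of $\omega$ as a function of $\dim U$, $\dim V$, and $\kappa$. Start with vector spaces. Polynomial
$1$-forms have negative $U$-charge, so $\omega_x=0$ for $x\in\lie m\oplus\lie r$. For $x\in\lie r$ and any $y$, the second order pole of
$J_x(z)J_y(w)$ gives
\[
\sum_a\mathsf P^a_x\,\omega_{y,a}=B_\kappa(x,y)+\sum_{a,b}\partial_b\mathsf P^a_x\,\partial_a\mathsf P^b_y .
\]
The operator $\theta(\ad\gamma)$ is unipotent, and its inverse is a polynomial in $\ad\gamma$ with constant coefficients. So this equation
determines $\omega$. It shows that $\omega$, like $\mathsf P$ and $\mathsf Q$, is a combination of diagrams with coefficients polynomial in
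$\dim U$, $\dim V$, and $\kappa$. Thus \eqref{eq:wak} makes sense in $\tilde{\mathcal C}$. By Wick's theorem, the required relations amount to finitely
many identities between contractions of the tensors $\mathsf P$, $\mathsf Q$, and $\omega$. They hold by stability.
\end{proof}

For a weight $\xi$ of $\bb$, let $\tilde\xi$ be the weight with the same degree and partitions, and with empty partitions at the new
ends. The next inequality is an analog of the pattern inequality of Billey and Braden \cite{BB} for Kazhdan-Lusztig polynomials.

\begin{proposition}\label{prop:insert}
For all weights $\xi,\eta$ of $\bb$ we have $D(\xi,\eta)\le\tilde D(\tilde\xi,\tilde\eta)$.
\end{proposition}

\begin{proof}
The modes $\beta_n$ form a copy of $\lie rz^n$, and the modes $\gamma_n$ form a copy of $\lie r^-z^n$. Let $\Phi$ be the Fock module
generated by a copy of $\triv$ that is killed by those modes which lie in $\tilde{\lie u}^+$. It differs from the usual vacuum module only
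in the zero modes attached to $\lie r''=\lie r\cap\tilde{\lie n}^-$, for which $\gamma_0$ kills the generator in place of $\beta_0$.
Consequently the zero modes of the first sum in \eqref{eq:wak}, for $x\in\tilde{\lie l}$, act on $\Phi$ by the natural action plus
$\tr_{\lie r''}\ad x=2\rho_{\lie r''}(x)$.

Let $\Delta_U$ be the module $\Delta(\triv,0)$ for the $GL$ datum $((c',c))$. Let $M$ be a quotient of some $\Delta(\zeta)$. Regard
$M\otimes\Delta_U$ as an $\aff{\lie m}$-module, and shift the action of $\lie m\subset\aff{\lie m}$ by the character $-\rho_{\lie r}$. By
Lemma \ref{lem:wak},
\[
W(M)=M\otimes\Delta_U\otimes\Phi
\]
is a graded module over the affinization of $\tilde{\lie g}$. The algebra $\tilde{\lie l}$ acts on it by the natural action plus
\[
\chi+\tfrac{c'+c}2\tr_U-\rho_{\lie r}+2\rho_{\lie r''}.
\]
This character is $\tilde\chi$, because $\tilde{\lie n}^+$ is the sum of $\lie n^+$, a complement of $\lie r''$ in $\lie r$, and the dual of $\lie r''$.

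As a graded object, $\Delta_U\otimes\Phi$ is the symmetric algebra of the complement of $\lie u^-$ in $\tilde{\lie u}^-$. Hence
$W(M)\in\tilde{\mathcal O}$ and $\chr W(\Delta(\xi))=\chr\Delta(\tilde\xi)$. Therefore
\[
\chr\Delta(\tilde\xi)=\sum_\eta D(\xi,\eta)\chr W(L(\eta)).
\]
Each $\chr W(L(\eta))$ is a nonnegative combination of irreducible characters. It contains $\chr L(\tilde\eta)$, since $\tilde\eta$ is its
constituent of lowest height. The inequality follows.
\end{proof}

\subsection{The stable formula}\label{sec:stable}

Let $\bb$ be any block datum, $\xi=(E,j)$ a weight, and $N$ a large integer. For each linear block $(a,b)$ with bipartition $[\mu,\nu]$,
in order, write down the $2N$ numbers
\[
a+\mu_1-\tfrac12,\ \dots,\ a+\mu_N-N+\tfrac12,\quad b-\nu_N+N-\tfrac12,\ \dots,\ b-\nu_1+\tfrac12 .
\]
In the case $O$, append for the middle block $(a,-a)$ with partition $\lambda$ the $2N$ numbers
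\[
a+\lambda_1-\tfrac12,\ \dots,\ a+\lambda_N-N+\tfrac12,\quad N-1,\ \dots,\ 1,\ 0 .
\]
Call the resulting list $s_1,\dots,s_n$. Define a weight $\xi^{[N]}$ of $\aff{\lie{gl}}_n$, respectively $\aff{\lie{so}}_{2n}$, by
\[
\xi^{[N]}+\aff\rho=s_1\eps_1+\dots+s_n\eps_n+\kappa\Lambda_0-j\delta .
\]

\begin{theorem}\label{thm:main}
Let $\bb$ be any block datum, and let $\kappa\ne0$. For any two weights $\xi,\eta$ and all sufficiently large $N$,
\[
A(\xi,\eta)=A^{\mathrm{cl}}\bigl(\xi^{[N]},\eta^{[N]}\bigr).
\]
\end{theorem}

\begin{proof}
Let $\Gamma$ be the $\Q$-span of $1$, $\kappa$, and the ends of $\bb$. Every datum in this proof has the ends of $\bb$ as its only ends
in $\Gamma$. We identify its $\Gamma$-weights with the weights of $\bb$. By Proposition \ref{prop:split}, splitting a block at a point outside
$\Gamma$ preserves $A^\Gamma$. By Lemma \ref{lem:decouple}, it also preserves $D^\Gamma$.

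\emph{Step 1: an end outside $\Gamma$ can be moved.} Let $\bb_c$ be a datum with a block whose upper end is $c\notin\Gamma$. Assume
that this block is either the middle one, or linear with lower end in $\Gamma$. Take $c'$ with $c',c'-c\notin\Gamma$, and let $\bb_{c'}$ be the
datum in which this end is replaced by $c'$.

Insert the block $(c',c)$ into $\bb_c$ immediately before the given block. The resulting datum $\tilde\bb$ is also obtained from
$\bb_{c'}$ by splitting at $c$. Proposition \ref{prop:insert} gives, entry by entry,
\[
D^\Gamma_{\bb_c}\le D^\Gamma_{\tilde\bb}=D^\Gamma_{\bb_{c'}} .
\]
The hypotheses are symmetric in $c$ and $c'$. Inserting the block $(c,c')$, of the opposite dimension, into $\bb_{c'}$ gives the reverse
inequality. Hence $\bb_c$ and $\bb_{c'}$ have the same $D^\Gamma$, and so the same $A^\Gamma$.

\emph{Step 2: making the dimensions generic.} Take $u\notin\Gamma$. Split each linear block $(a,b)$ of $\bb$ at $a-u$, and move the upper end
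of the second half from $a-u$ to $b+u$. In the case $O$, also split the middle block at $a_o-u$, and move the upper end of the new middle block to
$u-\frac12$. Step 1 applies, since each difference $c'-c$ lies in $2u+\Gamma$. We obtain a datum $\bb(u)$, in which
\begin{align*}
(a,b)&\quad\text{is replaced by}\quad(a,a-u),\ (b+u,b),\\
(a_o,-a_o)&\quad\text{is replaced by}\quad(a_o,a_o-u),\ (u-\tfrac12,\tfrac12-u),\ (u-a_o,-a_o).
\end{align*}
Its linear blocks have dimension $u$, and its middle block has dimension $2u$. We have shown that
\begin{equation}\label{eq:const}
A_\bb(\xi,\eta)=A_{\bb(u)}(\xi,\eta)\qquad\text{for all }u\notin\Gamma .
\end{equation}

\emph{Step 3: passing to finite rank.} By \eqref{eq:euler} and stability, $A_{\bb(u)}(\xi,\eta)$ is a fixed integer combination of finitely
many multiplicities $[L(\xi):\zeta]$. Since $\Gamma$ is countable, we can choose $u\notin\Gamma$ at which all of them take their generic values.
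By Lemma \ref{lem:special} and \eqref{eq:const}, for all large integers $N$ the number $A_\bb(\xi,\eta)$ equals the corresponding coefficient
for the ordinary affine Lie algebra attached to $\bb(N)$.

By \eqref{eq:coord}, this is the coefficient of the parabolic Verma module with highest weight $\eta^{[N]}$ in $\chr L(\xi^{[N]})$. The character of a
parabolic Verma module is an alternating sum of characters of ordinary Verma modules. Only its leading term has a highest weight dominant for the
Levi subalgebra. So the coefficient is $A^{\mathrm{cl}}(\xi^{[N]},\eta^{[N]})$.
\end{proof}

For $\ell=1$ in the case $GL$, this is part (1) of Theorem \ref{thm:intro}. For $\ell=1$ in the case $O$, the same statement holds with
$\kappa=k+t-2$, with $\aff{\lie{so}}_{4N}$ in place of $\aff{\lie{sl}}_{2N}$, and with
\[
\lambda^{[N]}+\aff\rho=\sum_{p=1}^N\Bigl(\lambda_p+\frac t2-p\Bigr)\eps_p+\sum_{p=1}^N(N-p)\eps_{N+p}+\kappa\Lambda_0 .
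\]
The case $Sp$ follows by the substitution $(t,k,\lambda)\mapsto(-t,-2k,\lambda^t)$.

\section{Explicit calculations}

\subsection{The critical level}\label{sec:critical}

The critical level is $k=-t$ for $GL_t$, $k=2-t$ for $O_t$, and $k=-1-t/2$ for $Sp_t$. Lemma \ref{lem:decouple} is not available there.
We use semicontinuity for one inequality. For the other we tensor with a module of level one, as in the coset construction \cite{GKO}.

\begin{theorem}\label{thm:critical}
Let $t\notin\Z$, and let $k$ be the critical level. Put $e_j=j-1$ in the case $GL$, and $e_j=\lfloor j/2\rfloor$ in the cases $O$ and $Sp$. Then for
every simple object $X_\lambda$,
\[
\chr L(X_\lambda,k)=\chr M(X_\lambda,k)\prod_{j\ge2}(1-q^j)^{e_j}\prod_{\square\in\lambda}\bigl(1-q^{h(\square)}\bigr).
\]
\end{theorem}

\begin{proof}
Transposition preserves hook lengths, so it suffices to treat $GL$ and $O$. We use the datum with one block, $\kappa=0$, and $\xi=(X_\lambda,0)$.

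For large $n$, the number of positive roots of height $j$ is $n-j$ for $\lie{gl}_n$ and $n-\lfloor j/2\rfloor$ for $\lie{so}_{2n}$. Together with the
hook-content formula, this shows that $Z^{(n)}_\lambda$ converges $q$-adically to
\[
Z=\prod_{j\ge1}(1-q^j)^{-e'_j}\prod_{\square\in\lambda}\bigl(1-q^{h(\square)}\bigr)^{-1},
\]
where $e_j'=j$ for $GL$ and $e'_j=\lfloor j/2\rfloor$ for $O$. Taking into account the Fock space in the case $GL$, we must prove that
$\chr\Delta(\xi)=Z\chr L(\xi)$.

For $\ell=1$ and $\kappa=0$, the relation $\eta\preceq\xi$ means that $f_1(\eta)=f_1(\xi)$. By Proposition \ref{prop:link}, all composition
factors of $\Delta(\xi)$ are degree shifts of $L(\xi)$. So $\chr\Delta(\xi)=Y\chr L(\xi)$ for some $Y\in1+q\Z[[q]]$. Suppose that $Y\ne Z$, and write
\[
Z/Y=1+cq^j+O(q^{j+1}),\qquad c\ne0 .
\]

The coefficient of $q^j[X_\lambda]$ in $\chr L(\xi)$ equals its coefficient in $Z^{-1}\chr\Delta(\xi)$ plus $c$. By Theorem \ref{thm:AFG}, the latter
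coefficient is the corresponding multiplicity in large rank. Lemma \ref{lem:special} gives $c\le0$.

To prove that $c\ge0$, we allow half-integer degrees. Let $F$ be the exterior algebra of $\bigoplus_{m\ge0}V'z^{-m-1/2}$, where $V'=V\oplus V^*$
for $GL$ and $V'=V$ for $O$. This is the free fermion Fock space. The normally ordered quadratic fields make it a module over the affinization of
$\lie g$ with the form $(\cdot,\cdot)$, on which $\lie g$ acts naturally; the classical relations carry over by stability. So $L(\xi)\otimes F$ lies in the
category $\mathcal O$ with $\kappa=1$.

For $\lie{gl}_n$ and $\lie{so}_{2n}$, the Jacobi triple product identity gives
\[
\chr F=\prod_{i\ge1}(1-q^i)^{-n}\sum_{\alpha\in\Z^n}q^{(\alpha,\alpha)/2}e^\alpha .
\]
Hence the graded multiplicity of the irreducible module with highest weight $\lambda$ in $F$ is
\[
\prod_{i\ge1}(1-q^i)^{-n}\sum_w(-1)^{l(w)}q^{(\lambda,\lambda)/2+(\lambda+\rho,\rho-w\rho)}=q^{(\lambda,\lambda)/2}Z_\lambda^{(n)},
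\]
where $w$ runs over the finite Weyl group and we used the Weyl denominator formula. By stability, the graded multiplicity of $X_\lambda$ in $F$ is
$q^{(\lambda,\lambda)/2}Z$. As $F$ is self-dual, this is also the graded multiplicity of $\triv$ in $X_\lambda\otimes F$. Now
\[
\chr(L(\xi)\otimes F)=Y^{-1}\chr S(\lie u^-)\cdot[X_\lambda]\chr F .
\]
When we expand this in the characters $\chr\Delta(\eta)$, the coefficient of $\chr\Delta(\triv,i)$ is therefore the coefficient of $q^i$ in
$q^{(\lambda,\lambda)/2}Z/Y$.

We claim that for $\kappa=1$ we have $A(\eta,(\triv,i))=0$ unless $\eta=(\triv,i)$. If this number is nonzero, Proposition \ref{prop:link} gives
$f_1(\eta)=(1-v)g$ for some $g$. Then the coefficients of $f_1(\eta)$ sum to zero over each coset of $\Z$ in $\C$. The two ends lie in different
cosets, so both partitions of $\eta$ are empty. By \eqref{eq:casimir}, the degree of $\eta$ is $i$. This proves the claim.

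It follows that the coefficient of $\chr\Delta(\triv,i)$ in $\chr(L(\xi)\otimes F)$ is the composition multiplicity of $L(\triv,i)$. So $Z/Y$ has
nonnegative coefficients, and $c\ge0$. This contradicts $c\ne0$.
\end{proof}

\subsection{The range of the Weyl-Kac formula}\label{sec:weylkac}

\begin{corollary}\label{cor:irrational}
Fix $k\in\Q$ and $\lambda$. The character of $L(X_\lambda,k)$ is the same for all $t\in\C\setminus\Q$. In particular, the Weyl-Kac formula of
\cite[Section 3.4]{Pa} for dominant weights holds for every irrational $t$, in all three types.
\end{corollary}

\begin{proof}
We have $\kappa\ne0$. For a real root $\alpha$, the number $\langle\lambda^{[N]}+\aff\rho,\alpha^\vee\rangle$ has the form $x+yt$, with $x,y\in\Q$
independent of $t$. For irrational $t$ it is an integer exactly when $y=0$ and $x\in\Z$. So the integral roots, and the values of
$\lambda^{[N]}+\aff\rho$ on their coroots, do not depend on $t$. Neither do the differences $\lambda^{[N]}-\sigma^{[N]}$. These data determine the sums
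in Theorem \ref{thm:KT}. Now apply Theorem \ref{thm:main} to two values of $t$, with $N$ large enough for both. For the last claim, take one of the
two values to be transcendental.
\end{proof}

The next statement is a complex rank counterpart of the criterion of Gorelik and Kac \cite{GK}.

\begin{proposition}\label{prop:vacuum}
Consider the case $GL$, with $t\notin\Z$ and $\kappa=k+t$. The module $M(\triv,k)$ is irreducible if and only if $\kappa\ne0$ and $m\kappa-t\notin\Z$ for
all integers $m\ge1$. If $\kappa\ne0$ and the module is reducible, its maximal proper submodule starts in degree
\[
\min\{m(|m\kappa-t|+1)\mid m\ge1,\ m\kappa-t\in\Z\}.
\]
\end{proposition}

\begin{proof}
For $\kappa=0$ the module is reducible by Theorem \ref{thm:critical}. Let $\kappa\ne0$, and apply Proposition \ref{prop:sum}. The class
$\Psi^r[V]\Psi^r[V^*]$ is a multiple of $[\triv]$ plus the sum of the terms $\pm[X_{[\mu,\nu]}]$ over all pairs of hooks $\mu,\nu$ of size $r$.
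In degree $mr>0$, the trivial object does not satisfy the Casimir condition. For a pair of hooks the condition reads
\[
v^{t/2}C_\mu=v^{m\kappa-t/2}\,\overline{C_\nu},\qquad\text{that is,}\qquad m\kappa-t=\mathrm{arm}(\mu)-\mathrm{leg}(\nu).
\]
It has a solution exactly when $m\kappa-t\in\Z$ and $r\ge|m\kappa-t|+1$. Different quadruples $(r,m,\mu,\nu)$ give different weights, so no terms cancel.
The lowest degree in the sum formula is the lowest degree of $\Delta^1$.
\end{proof}

\begin{example}\label{ex:fail}
Take $t=-9/2$ and $k=3$, so that $\kappa=-3/2$ and $3\kappa-t=0$. The weight $3\Lambda_0$ is dominant, and the Weyl-Kac formula predicts that
$L(\triv,3)$ and $M(\triv,3)$ agree in degrees at most $3$. By Proposition \ref{prop:vacuum}, they differ in degree $3$. So the assumption
$t\notin\Q$ in Corollary \ref{cor:irrational} cannot be weakened to $t\notin\Z$.
\end{example}

\subsection{Parabolic category $\mathcal O$ in complex rank}\label{sec:finite}

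Let $\bb$ be any block datum, and let $\xi$ be a weight of degree $0$. The degree zero part of $\Delta(\xi)$ is the parabolic Verma module of $\lie g$
induced from $\xi$, as in \cite[Section 4]{Et}. The degree zero part of $L(\xi)$ is its irreducible quotient. In the case $GL$, the ends of $\bb$ encode
arbitrary non-integer block sizes and an arbitrary character of the center of $\lie l$.

\begin{corollary}\label{cor:finite}
The coefficient of the parabolic Verma $\lie g$-module induced from $\eta$ in the character of the irreducible $\lie g$-module with top $\xi$ is, for all large
$N$, the signed sum of Theorem \ref{thm:KT} for the pair $\xi^{[N]},\eta^{[N]}$ and the integral Weyl group of $\xi^{[N]}$ in the finite-dimensional algebra
$\lie{gl}_n$ or $\lie{so}_{2n}$. In the case $GL$, these coefficients and the composition multiplicities of parabolic Verma modules depend only on which
differences of ends are integers, and on the values of those differences.
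\end{corollary}

\begin{proof}
The degree zero parts do not depend on $\kappa$. Choose $\kappa$ outside the $\Q$-span of $1$ and the ends. Then all integral real roots of $\xi^{[N]}$ are
roots of the finite-dimensional algebra, and the first claim is Theorem \ref{thm:main}. In the case $GL$, the integer differences of ends determine the
integral roots and the values of $\xi^{[N]}+\aff\rho$ on their coroots. So they determine the degree zero part of $A$, and hence that of $D$.
\end{proof}

Wan \cite{Wa} conjectured that these multiplicities are constant along the facets of a hyperplane arrangement in the space of parameters, and proved this
on admissible facets. Corollary \ref{cor:finite} needs no admissibility. It is a statement about multiplicities only: we do not construct the
equivalences of categories that are also conjectured in \cite{Wa}.

\end{document}
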